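\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\zz{\mathbb Z}
\newcommand\rr{\mathbb R}
\newcommand\ff{\mathbb F}
\newcommand\TT{\mathbb T}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\fa{\mathfrak a}
\newcommand\st{\mathfrak t}
\newcommand\tL{\tilde\Lambda}
\newcommand\tPFC{\widetilde{\rm PFC}}
\newcommand\val{\operatorname{val}}
\newcommand\RG{R\Gamma}
\theoremstyle{plain}
\newtheorem{theorem-intro}{Theorem}
\newtheorem{corollary-intro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{\large\bf Plane Floer Homology, Theta Functions and Modular Forms}
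\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The link surgery complex of Daemi's plane Floer homology is computed, with integer coefficients, from a linking matrix. For branched double covers and field coefficients, the answer is the cohomology of a filtered line bundle on a power of the Tate curve. This is used to decide, over every field, which differentials occur in the spectral sequence from odd Khovanov homology to plane Floer homology: $d_r$ is non-zero for some knot if and only if there is a non-zero modular form of weight $r-1$.
\end{abstract}

Several Floer homologies of 3-manifolds can be reconstructed from a cube of surgeries on a framed link. The first result of this kind is due to Ozsv\'ath and Szab\'o \cite{OS}, who applied it to branched double covers and obtained a spectral sequence starting from Khovanov homology. The higher differentials of such spectral sequences count solutions of differential equations in families, and they are usually hard to describe. In Heegaard Floer theory they can be computed by bordered methods \cite{LOT}. Here we compute them for \emph{plane Floer homology}, which Daemi \cite{D} defined using abelian anti-self-dual connections.

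Let $\tL$ be the Novikov ring of series in $u$ with integer coefficients and rational exponents. To a framed link $L$ in a 3-manifold $Y$, Daemi associates a filtered complex
\[C(Y,L)=\bigoplus_{{\bf m}\in\{0,1\}^n}\tPFC(Y_{\bf m})\]
over $\tL$. (We use the version with no local coefficients on the cube.) His main theorem says that its reduction mod 2 computes the plane Floer homology of $Y$ \cite[Theorem 1]{D}. A diagram $D$ of a link $K\subset S^3$ determines a framed link in the branched double cover $\Sigma(K)$, and hence a complex $C(D)$. The spectral sequence of $C(D)$ runs from the reduced odd Khovanov homology \cite{ORS} of the mirror of $K$, on the second page, to the plane Floer homology of $\Sigma(K)$ \cite[Theorem 4]{D}. From the second page on, it is a link invariant. In characteristic two this is \cite[Theorem 2]{D}. In general it follows from work of Spyropoulos, Vidyarthi and Zhang \cite[Proposition 1.4]{SVZ}, who used the spectral sequence to compute the odd Khovanov invariant of 2-knots. To our knowledge, no formula for the higher differentials has been given.

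Our first result gives such a formula for every pair $(Y,L)$. Let $N$ index the components of $L$. For $S\subseteq N$, write $Y_S$ for the manifold $Y_{\bf m}$ in which $m_i=0$ exactly when $i\in S$. Present $Y_\emptyset$ as the boundary of a 4-ball with 2-handles, indexed by a set $B$. The cobordisms of the cube attach one further 2-handle for each element of $N$. Let $Q$ be the linking matrix of all these handles, and put $\Gamma_S=\zz^{B\sqcup S}$. For a commutative ring $R$, let $\cO_S$ be the module of series
\[f(z)=\sum_k b_kz^{k/2},\qquad b_k\in R((q)),\qquad \val(b_k)/|k|\to\infty\ \text{ as }|k|\to\infty,\]
where $k\in\Gamma_S^*$ runs over the characteristic vectors of $Q|_{\Gamma_S}$. The group $\Gamma_S$ acts on $\cO_S$ by
\[(\tau_af)(z)=q^{-Q(a,a)/2}\,z^{-Qa}f(q^az).\]
Its cohomology is computed by the Koszul complex
\[\Theta_S=\Lambda^*\Gamma_S^*\otimes\cO_S,\qquad d_\tau=\sum_j e_j^*\wedge(\tau_{e_j}-1).\]
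Setting $z_i^{1/2}=1$ and $e_i^*=0$ defines a chain map $\rho_i:\Theta_{S\cup i}\to\Theta_S$. Let $\Theta(Q;R)$ be the total complex of the resulting commutative cube, filtered by $-|S|$.

\begin{theorem-intro}\label{thm-theta}
Put $q=u^8$. After its generators are rescaled by powers of $u$, the complex $C(Y,L)$ is defined over $\zz((q))$. Let $C(Y,L;R)$ be its base change to $R((q))$. For every commutative ring $R$, there is a filtered chain map
\[\vartheta:C(Y,L;R)^\vee\longrightarrow\Theta(Q;R)\]
from the dual complex which induces an isomorphism of first pages. In particular, $Q$ determines the filtered homotopy type of $C(Y,L)$.
\end{theorem-intro}

For classical links this has a geometric form. Let $\ff$ be a field, let $\Bbbk=\ff((q))$, and let $\cE=\mathbb G_m/q^\zz$ be the Tate curve over $\Bbbk$, with origin $o$. Consider two filtered complexes on $\cE$:
\[\cK_+=\cO(o),\quad F^{-1}=\cO(o)\supset F^0=\cO;\qquad\quad
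\cK_-=[\cO\to\cO_o],\quad F^0=\cK_-\supset F^1=\cO_o[-1].\]
All diagrams in this article are connected. The Tait graph of $D$ has the black regions $v_0,\dots,v_g$ as vertices and the crossings as edges. Give an edge $e$ the sign $s(e)=+$ if the 1-resolution separates the two black corners, and $s(e)=-$ otherwise. Write points of $\cE^g$ as $(P_1,\dots,P_g)$ and put $P_0=o$. An edge from $v_i$ to $v_j$ defines a map $\ell_e=P_j-P_i:\cE^g\to\cE$. Operations on complexes of sheaves are always derived.

\begin{theorem-intro}\label{thm-tate}
Up to overall shifts of the grading and the filtration, there is a filtered quasi-isomorphism
\[C(D;\ff)^\vee\simeq\RG\Big(\cE^g,\ \bigotimes_e\ell_e^*\cK_{s(e)}\Big).\]
\end{theorem-intro}

One consequence extends Bloom's theorem \cite{Bl} from the second page to all pages.

\begin{corollary-intro}\label{cor-mut}
Over any field, mutant knots have isomorphic spectral sequences from the second page on.
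\end{corollary-intro}

The main application is a complete list of the differentials that can occur.

\begin{theorem-intro}\label{thm-diff}
Let $\ff$ be a field of characteristic $p\geq0$, and let $r\geq2$. The following are equivalent.
\begin{itemize}
\item[i)] The differential $d_r$ in the spectral sequence of $C(D;\ff)$ is non-zero for some link.
\item[ii)] It is non-zero for some arborescent knot.
\item[iii)] Either $p=2$; or $p=3$ and $r$ is odd; or $p\neq2,3$ and $r$ is odd and at least $5$.
\end{itemize}
\end{theorem-intro}

In these three cases the ring of modular forms of level one over $\ff$ is a polynomial ring on generators of weights $(1,12)$, $(2,12)$ and $(4,6)$ respectively \cite{De}. So iii) says that there is a non-zero modular form of weight $r-1$. In particular, in no characteristic is there a page at which the spectral sequences of all knots collapse. On the other hand, if $6$ is invertible then the fifth page is always odd Khovanov homology. The vanishing of $d_3$ uses both sides of Theorem \ref{thm-tate}. Algebraic geometry shows that its entries are modular of weight two, and the positivity of the Yang--Mills energy shows that they have no pole at the cusp.

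Several ingredients have antecedents. The complex $\Theta_S$ is modelled on N\'emethi's lattice cohomology \cite{Ne}, with a growth condition suited to indefinite forms. Counts of abelian instantons in families give indefinite theta series in the work of G\"ottsche and Zagier \cite{GZ}. Theorem \ref{thm-tate} is suggested by mirror symmetry for tori \cite{PZ,Fu,KS}, although the proof does not use it. Line bundles on powers of an elliptic curve are attached to linking matrices by Gukov, Krushkal, Meier and Pei \cite{GKMP}, and Dancso and Licata \cite{DL} describe odd Khovanov homology by hyperplane arrangements. The principle that higher products on an elliptic curve are modular forms, graded by the degeneration to a cuspidal cubic, comes from Polishchuk \cite{Po} and Lekili and Perutz \cite{LP}.

Section \ref{sec-theta} recalls the analytic results that we take from \cite{D} and proves Theorem \ref{thm-theta}. Section \ref{sec-tate} contains the proofs of Theorem \ref{thm-tate}, Corollary \ref{cor-mut} and the implication i)$\Rightarrow$iii). The knots needed for iii)$\Rightarrow$ii) are constructed in Section \ref{sec-ex}.

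\section{Surgery Cubes and Theta Functions}\label{sec-theta}

The map $\vartheta$ is a generating function for anti-self-dual connections on 2-handlebodies. We fix notation in subsection \ref{sub-cube}, construct the map in subsection \ref{sub-map}, and show in subsection \ref{sub-vertex} that it is a quasi-isomorphism at each vertex of the cube.

\subsection{The Surgery Cube}\label{sub-cube}

The space $\cR(Y)$ of spin$^c$ connections with flat central part, modulo gauge, has one component $\cR(Y,\st)$ for each torsion spin$^c$ structure $\st$. Each component is a torus of dimension $b_1(Y)$. The complex $(\tPFC(Y),d)$ is a Morse complex of $\cR(Y)$ over $\tL$, graded by $\deg_p=2\,{\rm ind}-b_1(Y)$. We orient the tori, so that the dual complex computes $H^*(\cR(Y))$.

Let $G$ be a compact oriented family of possibly broken metrics on a homology oriented cobordism $W$, and let $\nu$ be a family of compactly supported 2-forms. Consider the equation $F^+(A)=i\nu^+$ for the central part $A$ of a spin$^c$ connection. A solution has \emph{energy} $e=-c_1^2$, and
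\begin{equation}\label{energy}
\|F(A)\|_{L^2}^2=4\pi^2e+2\|\nu^+\|_{L^2}^2 .
\end{equation}
We use the following results of \cite{D}.
\begin{itemize}
\item[(a)] The energies have bounded denominators, and the solutions of a given energy form a compact space. Generic perturbations exist, and they may be prescribed on faces where they are already generic (Lemma 1.8, Remark 1.10, Proposition 1.12).
\item[(b)] Counting isolated solutions with weights $\pm u^e$, with Morse trajectories inserted at the ends and cuts, defines a map $f_G$ of degree $2\dim G-\chi(W)-\sigma(W)$. It satisfies
\begin{equation}\label{bdry}
f_{\partial G}=d\,f_G-(-1)^{\dim G}f_G\,d,\qquad f_{G'\times G}=f_{G'}\circ f_G
\end{equation}
(Lemma 1.21, Remark 1.27). In a product we write the later cobordism first, which absorbs the sign in Remark 1.27. Unbroken faces are included in $\partial G$, as in \cite[\S2.2]{D}. The first identity is proved by pairing the ends of 1-dimensional moduli spaces, so it holds separately for each value of a locally constant function on them.
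\item[(c)] For $S\subsetneq T$, the 2-handle cobordism $W_S^T:Y_S\to Y_T$ carries a family of metrics $G_S^T$ of dimension $|T\setminus S|-1$, obtained by varying the heights of the handles. The homology orientations are compatible with composition. With $\epsilon_T=(-1)^{|N\setminus T|}$, we have
\[\partial G_S^T=\epsilon_T\sum_{S\subsetneq U\subsetneq T}G_U^T\times G_S^U .\]
The signs $\sigma(S,i)$ of the points $G_S^{S\cup i}$ anticommute around each square (Lemmas 2.3 and 2.4).
\end{itemize}
The differential of $C(Y,L)$ is $\sum f_{G_S^T}-\sum\epsilon_Sd$. Accordingly, we give $\Theta(Q;R)$ the differential $\sum\sigma(S,i)\rho_i-\sum\epsilon_Sd_\tau$. As in \cite[Hypothesis 1]{D}, the perturbations on the families $G_S^T$ are so small that all energies are non-negative. We do not require this of other families. By \eqref{energy} their energies are still bounded below, so their maps are defined over $\tL$.

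Let $X_S$ be the 2-handlebody with handles $B\sqcup S$, regarded after removing a ball as a cobordism from $S^3$ to $Y_S$. Choose a homology orientation of $X_\emptyset$ and give $X_S=X_\emptyset\cup W_\emptyset^S$ the composite one. Spin$^c$ structures on $X_S$ correspond to characteristic vectors $k\in\Gamma_S^*$, and those on $Y_S$ to cosets $k+2Q\Gamma_S$. The torsion ones are the finitely many cosets that vanish on the radical $\Gamma_S^0$ of $Q|_{\Gamma_S}$. For such $k$,
\begin{equation}\label{square}
(k+2Qa)^2-k^2=4\big(k(a)+Q(a,a)\big)\in8\zz .
\end{equation}
Choose a representative $k_\st$ for each torsion $\st$, and multiply the generators lying in $\cR(Y_S,\st)$ by $u^{-k_\st^2}$. Energy is additive under gluing, so \eqref{square} shows that the differential now has entries in $\zz((q))$. This proves the first assertion of Theorem \ref{thm-theta}.

\subsection{The Theta Map}\label{sub-map}

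For $S\subseteq T$, consider the metrics on $X_T$ in which $X_\emptyset$ has a fixed metric and the handle $i\in T$ is attached to its cylindrical end at a height $t_i\geq0$, with $t_i=0$ for $i\in S$. Compactify this family by broken metrics, exactly as for $G_S^T$. The result is a polytope $J_S^T$ of dimension $|T\setminus S|$. It has a facet $J_{S\cup i}^T$ where $t_i=0$, and a facet $G_U^T\times J_S^U$ where the handles in $T\setminus U$ have gone to infinity.

Starting with positively oriented points $J_S^S$, we can orient these polytopes so that
\begin{equation}\label{dJ}
\partial J_S^T=\epsilon_T\Big(\sum_{S\subseteq U\subsetneq T}G_U^T\times J_S^U-\sum_{i\in T\setminus S}\sigma(S,i)J_{S\cup i}^T\Big).
\end{equation}
Indeed, by induction the right side is a reduced cycle. In its boundary, the terms $G\times G\times J$ and $G\times J$ cancel in pairs because $(-1)^{\dim G_U^T}\epsilon_U=-\epsilon_T$, and the other terms cancel because $\sigma$ anticommutes. This cycle contains every facet with coefficient $\pm1$, so it is the boundary of $J_S^T$ for one of the two orientations.

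For $j\in B\sqcup N$, choose a line bundle Poincar\'e dual to $e_j$, with a connection $\alpha_j$. We take both to be trivial outside a compact subset of the union of $X_\emptyset$ and the $j^{\rm th}$ handle. If $j\in B\sqcup S$, the metric on this subset is constant over $J_S^T$. For $s\in\Gamma_S\otimes\rr$, consider the equation
\begin{equation}\label{eq}
F^+(A)+2\sum_{j\in B\sqcup S}s_jF^+(\alpha_j)=i\eta^+
\end{equation}
on $X_T$. Here $\eta$ is a perturbation parametrized by the product of $J_S^T$ and the torus $(\Gamma_S\otimes\rr)/\Gamma_S$. On the facet $J_{S\cup i}^T$ it is required to be the restriction to $s_i=0$ of the perturbation for $(S\cup i,T)$. On the facet $G_U^T\times J_S^U$ it is required to be given by the perturbations of the two factors. These requirements agree where facets meet. Using (a), we choose $\eta$ by induction on $|T\setminus S|$, and then on the cells of the torus, so that \eqref{eq} is generic over $J_S^T\times[0,1]^I$ for every $I\subseteq B\sqcup S$.

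No metric in $J_S^T$ is broken inside $X_S$, so $c_1|_{X_S}$ is a locally constant function on the moduli spaces. Let $\phi_S^T(I,k)\in\tPFC(Y_T)$ be the part of $f_{J_S^T\times[0,1]^I}(1)$ that comes from solutions with $c_1|_{X_S}=k$. By \eqref{square}, its coefficients in the rescaled basis lie in $\zz((q))$. For a functional $\varphi$ on the summand indexed by $T$, define
\[\vartheta_S^T(\varphi)=\sum_{I,k}\varphi\big(\phi_S^T(I,k)\big)\,e_I^*\otimes z^{k/2},\qquad\vartheta=\sum_{S\subseteq T}\vartheta_S^T.\]

\begin{lemma}\label{lem-chain}
The series $\vartheta_S^T(\varphi)$ belongs to $\Theta_S$, and $\vartheta$ is a filtered chain map.
\end{lemma}

\begin{proof}
For $j\in B\sqcup S$ we have $k_j=-\frac1{4\pi^2}\int F(A)\wedge F(\alpha_j)$, and the metric on the support of $F(\alpha_j)$ is fixed. Hence $|k|\leq C\|F(A)\|_{L^2}$. By \eqref{energy}, every solution counted in $\phi_S^T(I,k)$ has energy at least $c|k|^2-C'$, for constants $c>0$ and $C'$. This gives the growth condition.

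Now apply \eqref{bdry} to $J_S^T\times[0,1]^I$, for each $k$ separately. The facet $J_{S\cup i}^T$ contributes the sum of $\phi_{S\cup i}^T(I,k')$ over all extensions $k'$ of $k$. On generating functions this is $\rho_i$.

Tensor product with $\alpha_j$ identifies the solutions on the face $s_j=1$ labelled by $k$ with those on the face $s_j=0$ labelled by $k+2Qe_j$. It changes neither the limits on the ends nor the linearized equation, so it preserves signs. It lowers the energy by $4(k_j+Q_{jj})$. The coefficient of $z^{k/2}$ in $\tau_{e_j}f$ is $q^{(k_j+Q_{jj})/2}b_{k+2Qe_j}$. Therefore the faces $s_j=1$ and $s_j=0$ together contribute $\tau_{e_j}-1$, and the boundary of $[0,1]^I$ contributes $d_\tau$.

Using \eqref{dJ} and multiplying by $\epsilon_T$, we obtain
\[\sum_{S\subseteq U\subsetneq T}\vartheta_S^U f_{G_U^T}^\vee-\epsilon_T\,\vartheta_S^Td^\vee
=\sum_{i\in T\setminus S}\sigma(S,i)\,\rho_i\vartheta_{S\cup i}^T-\epsilon_S\,d_\tau\vartheta_S^T .\]
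This is the chain map identity.
\end{proof}

Give $e_I^*\otimes f\in\Theta_S$ the degree $|I|-|S|$. By (b), $\vartheta$ preserves degrees if the dual of a critical point $\beta\in\cR(Y_T)$ has degree ${\rm ind}(\beta)+b^+(X_T)-|T|$. For a link diagram the cobordisms $W_S^T$ have signature zero, and this degree is minus the $\delta$-grading of \cite{D}, up to a constant.

\subsection{The Map at a Vertex}\label{sub-vertex}

The cohomology of $\Theta_S$ is a module over $H^*(\Gamma_S;\zz)=\Lambda^*\Gamma_S^*$. So is $H^*(\cR(Y_S))$, through the identification $\Gamma_S^0=H^1(Y_S;\zz)$. The next proposition completes the proof of Theorem \ref{thm-theta}.

\begin{proposition}\label{prop-vertex}
The map $\vartheta_S^S$ induces an isomorphism $H^*(\cR(Y_S);R((q)))\to H(\Theta_S)$. It is $\Lambda^*\Gamma_S^*$-linear, up to signs that depend only on degrees.
\end{proposition}

\begin{proof}
We omit $S$ from the notation. Let $n_1,\dots,n_b$ be a basis of $\Gamma^0$. The monomials with $k|_{\Gamma^0}\neq0$ span finitely many $\Gamma$-invariant summands of $\cO$, indexed by the first $m$ for which $k(n_m)\neq0$. On the $m^{\rm th}$ summand, $\tau_{n_m}-1$ multiplies $z^{k/2}$ by $q^{k(n_m)/2}-1$, so it is invertible. It also acts as zero on group cohomology. Hence these summands have no cohomology.

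There remains one summand for each torsion spin$^c$ structure $\st$. Put $k_a=k_\st+2Qa$ for $a\in\Gamma/\Gamma^0$, and write its elements as
\[\sum_{a,I}c(a,I)\,q^{-(k_a^2-k_\st^2)/8}\,e_I^*\otimes z^{k_a/2}.\]
Regard $c$ as the cubical cochain on $Z=(\Gamma\otimes\rr)/\Gamma^0$ whose value on $a+[0,1]^I$ is $c(a,I)$. Then $d_\tau$ is the cubical coboundary. By \eqref{square}, the growth condition says that
\begin{equation}\label{growth}
\val c(a,I)-\tfrac12Q(a,a)-C|a|\quad\text{is bounded below, for every }C.
\end{equation}

We first compute the cohomology of these cochains. Write $Z=V\times\TT$, where $V=(\Gamma/\Gamma^0)\otimes\rr$ and $\TT=(\Gamma^0\otimes\rr)/\Gamma^0$. Identify $V$ with the space of $L^2$ harmonic 2-forms on $X$, so that the metric splits it as $V^+\oplus V^-$. Choose coordinates on these two spaces in which $Q=\sum\pm a_i^2$. Their unit cubes, multiplied by cells of $\TT$, form a second cell structure on $Z$. Cellular approximation gives a homotopy equivalence between the two cellular chain complexes, in which all maps and homotopies move supports by a bounded distance. Such a move changes $Q(a,a)$ by $O(1+|a|)$, so it preserves \eqref{growth}. We may therefore use the second cell structure.

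Now contract the coordinates of $V$ one at a time. For a negative coordinate, restriction to $a_i=0$ is a homotopy equivalence. Its inverse is constant extension, and the homotopy sums a cochain over the edges between $0$ and $a_i$. For a positive coordinate, summation over the whole line is a homotopy equivalence. Its inverse gives a cochain supported on the edge $[0,1]$, and the homotopy sums over the edges from $a_i$ to $+\infty$ if $a_i>0$, and from $-\infty$ to $a_i$ if $a_i\leq0$. These operations preserve \eqref{growth}. Indeed, for $C\geq0$ and $0\leq x'\leq x$ we have
\[-\tfrac12x'^2+Cx'\geq-\tfrac12x^2+Cx-\tfrac12C^2,\]
while $\frac12x^2+Cx$ increases to infinity. It follows that evaluation on the locally finite cycles $V^+\times\gamma$, for cycles $\gamma$ in $\TT$, is an isomorphism
\[{\rm ev}:H^{*+b^+}\longrightarrow H^*(\TT;R((q))).\]
Being a slant product, it is $\Lambda^*\Gamma^*$-linear up to sign.

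It remains to compute ${\rm ev}\circ\vartheta$. Since $H^1(X)=0$, \cite[Lemma 1.1]{D} shows that for each $s$ there is a unique gauge class of connections on $k_\st$ that solves \eqref{eq} modulo self-dual $L^2$ harmonic forms. Its harmonic error and its limit on the end define maps
\[\Psi:Z\to V^+,\qquad r:Z\to\cR(Y,\st).\]
The moduli space is $\Psi^{-1}(0)$, and $\Psi$ differs by a bounded function from a non-zero multiple of the projection to $V^+$. By the identification used in Lemma \ref{lem-chain}, $\vartheta$ sends the dual of a critical point $\beta$ to the cochain that counts intersections with $\Psi^{-1}(0)\cap r^{-1}(S_\beta)$. Here $S_\beta$ is the stable manifold of $\beta$.

The part of $\Psi^{-1}(0)$ within a bounded distance of $V^+\times\TT$ is compact. So $\Psi^{-1}(0)$ meets a cellular approximation of $V^+\times\gamma$ in a compact cycle, and this cycle is homologous to $\pm\gamma$. Thus ${\rm ev}\circ\vartheta=\pm(r|_\TT)^*$.

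To find the homotopy class of $r|_\TT$, we may set $\eta=0$. If $s\in\Gamma^0\otimes\rr$, then $\sum s_jF(\alpha_j)=db$, where $b$ is pulled back on the end from a harmonic form on $Y$. The class of $\frac i{2\pi}b|_Y$ corresponds to $\pm s$ under $H^1(Y;\rr)=\Gamma^0\otimes\rr$. Translation by $s$ changes $A$ by $-2b$. Since $\cR(Y,\st)$ is a torsor over $H^1(Y;\rr)/2H^1(Y;\zz)$, the map $r|_\TT$ is the standard isomorphism of tori, up to sign and translation.
\end{proof}

\section{Classical Links and the Tate Curve}\label{sec-tate}

From now on the coefficients lie in $\Bbbk=\ff((q))$. In subsection \ref{sub-tait} we identify $\Theta(Q;\ff)$ with coherent cohomology. In subsection \ref{sub-van} we let the elliptic curve vary and prove the vanishing part of Theorem \ref{thm-diff}. Over a field, $d_r$ vanishes for a filtered complex if and only if it vanishes for the dual, so we pass freely between the two.

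\subsection{Tait Graphs and Line Bundles}\label{sub-tait}

Let $\cP=\cO({\rm diag}-o\times\cE-\cE\times o)$ be the Poincar\'e bundle, rigidified along the axes. If $Q$ is even, write $Q=\beta+\beta^t$ with $\beta$ integral, and put $\cL_Q=\bigotimes_{i,j}({\rm pr}_i,{\rm pr}_j)^*\cP^{\beta_{ij}}$. Since $\cP$ is symmetric and biadditive, $\cL_Q$ is independent of $\beta$ and natural under maps of lattices. We regard $\cE^{B\sqcup S}$ as the subvariety of $\cE^{B\sqcup N}$ on which the other coordinates equal $o$.

\begin{lemma}\label{lem-gaga}
If $Q$ is even, then $\Theta(Q;\ff)$ is filtered quasi-isomorphic, up to shifts, to
\begin{equation}\label{cube}
\RG\Big(\cE^{B\sqcup N},\ \cL_Q\otimes\bigotimes_{i\in N}{\rm pr}_i^*\cK_-\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(z)=\prod_{n\geq0}(1-q^nz)(1-q^{n+1}/z)$, so that $\theta(qz)=-z^{-1}\theta(z)$. The function $\theta(z_1/z_2)/(\theta(z_1)\theta(1/z_2))$ has the divisor that defines $\cP$. It is invariant under the action $\tau$ for the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So in general $\tau$ is the action by the factor of automorphy of $\cL_Q$.

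Rigid analytification does not change the coherent cohomology of a projective variety \cite{FvdP}. Coherent sheaves on the analytic torus $\mathbb G_m^{B\sqcup N}$ have no higher cohomology \cite{Ki}. Hence, for a coherent sheaf on $\cE^{B\sqcup N}$, the complex $\RG$ is functorially the Koszul complex of $\Gamma_N$ acting on the sections of the pull-back to the torus. For the restriction of $\cL_Q$ to $\cE^{B\sqcup S}$, this module of sections is coinduced from the $\Gamma_S$-module $\cO_S$. Shapiro's lemma gives a quasi-isomorphism to $\Theta_S$, namely restriction to the identity component together with $e_i^*=0$ for $i\in N\setminus S$. These maps intertwine the restrictions of sheaves with the maps $\rho_i$. Finally, the complex of sheaves in \eqref{cube} is the total complex of this cube of restrictions.
\end{proof}

The following surgery presentation is a standard one (cf.\ \cite[\S3]{OS}).

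\begin{lemma}\label{lem-kirby}
The cube of a diagram $D$ has a presentation in which all framings are zero, with the following components:
\begin{itemize}
\item a component $U_j$ for each vertex $v_j\neq v_0$;
\item a component $C_e$ for each edge $e$;
\item a meridian $C'_e$ of $C_e$ for each negative edge $e$.
\end{itemize}
The number ${\rm lk}(C_e,U_j)$ is the coefficient of $P_j$ in $\ell_e$, and ${\rm lk}(C_e,C_e')=1$. All other linking numbers vanish. The set $N$ consists of the $C_e$ for positive edges and the $C_e'$ for negative edges.
\end{lemma}

\begin{proof}
Let $K_0$ be the resolution that separates the black corners at every crossing. It bounds disjoint black discs in $S^2$. Their complement is a planar surface $\Pi$, in which the edges are disjoint arcs. Let $H$ be the handlebody complementary to $\Pi\times[-1,1]$ in $S^3$. Then $\Sigma(K_0)$ is made of two copies of $H$, glued by exchanging the two sides of $\Pi$. This exchange extends over $H$ as the reflection in $S^2$, so $\Sigma(K_0)$ is the double of $H$. The double is obtained from $S^3$ by 0-surgery on the curves $U_j\subset\Pi\times\{0\}$ parallel to the boundaries of the discs $v_1,\dots,v_g$.

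An arc $e$ lifts to $C_e=\partial(e\times[-1,1])$. Changing the resolution at $e$ is surgery on $C_e$ with the framing given by $\partial H$, which is the 0-framing. The discs $e\times[-1,1]$ are disjoint, and they exhibit the stated linking numbers. In $Y_\emptyset$ the surgery has already been performed at the negative edges. There the handle of the cube undoes it, so it is attached along a 0-framed meridian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tate}]
Let $\Phi$ be the Fourier--Mukai transform with kernel $\cP$. By \cite{Muk}, $\Phi(\cO_o)=\cO$, $\Phi(\cO)=\cO_o[-1]$, and $\Phi^2$ is pull-back by inversion, shifted by $[-1]$. So $\Phi(\cK_-)[1]$ is a non-split extension of $\cO_o$ by $\cO$, filtered by the subsheaf $\cO$. Up to shifts, this gives $\Phi(\cK_-)\cong\cK_+$ and $\Phi^2(\cK_-)\cong\cK_-$.

Use the presentation of Lemma \ref{lem-kirby}, and call the coordinates belonging to $U_j$, $C_e$ and $C_e'$ respectively $P_j$, $c_e$ and $c_e'$. Then
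\[\cL_Q=\bigotimes_e(\ell_e,c_e)^*\cP\otimes\bigotimes_{s(e)=-}(c_e,c'_e)^*\cP .\]
Push \eqref{cube} forward along the coordinates $c_e'$ and then along the coordinates $c_e$. By base change and the projection formula, a positive edge contributes $\ell_e^*\Phi(\cK_-)$ and a negative edge contributes $\ell_e^*\Phi^2(\cK_-)$. The result now follows from Theorem \ref{thm-theta} and Lemma \ref{lem-gaga}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mut}]
Mutants have diagrams that differ by a rotation of a disc whose boundary crosses two black regions $v_i$ and $v_j$. The rotation preserves the signs of the edges. It either preserves the abstract Tait graph, or reattaches its inner part with $v_i$ and $v_j$ exchanged. In the second case, choose $v_0=v_i$ and replace $P_m$ by $P_j-P_m$ at each inner vertex. This identifies the two collections of maps $\ell_e$ up to sign, and $\cK_\pm$ are invariant under inversion. The shifts in Theorem \ref{thm-tate} depend only on the number of vertices and the numbers of edges and crossings of each sign, and these agree.
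\end{proof}

\subsection{Vanishing of Differentials}\label{sub-van}

Fix $D$ and the even matrix $Q$ of Lemma \ref{lem-kirby}. Each $Y_S$ is a connected sum of copies of $S^1\times S^2$. It has a single torsion spin$^c$ structure, and we take $k_\st=0$, so that no generator is rescaled.

The complex \eqref{cube} makes sense for any Weierstrass elliptic curve over a noetherian unique factorization domain $A$. Its first page is the sum of the groups $H_S=H^*(\cE^{B\sqcup S},\cL_Q)$. The differential $d_r$ lowers $|S|$ by $r$ and the cohomological degree in $H_S$ by $r-1$. Let $\xi$ be the generator of $H^1(\cE,\cO)$ given by the principal part of $y/x$ at $o$. We let $e_j^*\in\Gamma_S^*$ act on $H_S$ by ${\rm pr}_j^*\xi$.

\begin{lemma}\label{lem-first}
The module $H_S$ is free over $A\otimes\Lambda^*(\Gamma_S^0)^*$ on one generator $\gamma_S$, and its formation commutes with base change. If $T=S\cup i$, restriction sends $\gamma_T$ to a unit multiple of $\gamma_S$ or of $\ell\gamma_S$, where $\ell\in(\Gamma_S^0)^*$ is primitive.
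\end{lemma}

\begin{proof}
Since $H_1(Y_S)$ is torsion free, $\Gamma_S=\Gamma_S^0\oplus\Gamma'$ with $\Gamma'$ unimodular. The bundle $\cL_Q$ is pulled back from $\cE\otimes\Gamma'$, where its Euler characteristic is $\pm1$. A line bundle with non-zero Euler characteristic on an abelian variety has cohomology in only one degree \cite[\S16]{Mum}. So the cohomology on $\cE\otimes\Gamma'$ is an invertible $A$-module in one degree, compatibly with base change. It is free because $A$ is a unique factorization domain. The K\"unneth formula gives the first assertion.

The orthogonal complement of $\Gamma'$ in $\Gamma_T$ has the form $\Gamma_S^0\oplus\zz v$. An edge of the cube merges or splits circles, so $b_1(Y_T)=b_1(Y_S)\pm1$. If $b_1$ increases, this complement is $\Gamma_T^0$, and $\gamma_T$ restricts to a unit multiple of $\gamma_S$. If $b_1$ decreases, then $\ell=Q(v,\cdot)$ is non-zero on $\Gamma_S^0$. It is primitive because $H_1(Y_T)$ is torsion free. Choose $w\in\Gamma_S^0$ with $\ell(w)=1$, and add a multiple of $w$ to $v$ so that $Q(v,v)=0$. On the hyperbolic summand spanned by $w$ and $v$, the restriction is $H^1(\cE^2,\cP)\to H^1(\cE\times o,\cO)$. This is an isomorphism, since $\Phi(\cO)=\cO_o[-1]$ on each fibre. Hence $\gamma_T$ restricts to a unit multiple of $\ell\gamma_S$.
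\end{proof}

\begin{proposition}\label{prop-even}
If $p\neq2$ and $r$ is even, then $d_r=0$.
\end{proposition}

\begin{proof}
Inversion lifts to an involution of $\cL_Q$, so it acts on \eqref{cube}. It negates $\xi$. Hence it acts on the degree $m$ part of $H_S$ by $\kappa_S(-1)^m$, for some sign $\kappa_S$. The edge maps are equivariant and non-zero, so $\kappa_S$ does not depend on $S$. The equivariant map $d_r$ must therefore vanish if it changes the parity of $m$.
\end{proof}

Suppose now that $p\neq2,3$. Let $M=\ff[g_4,g_6]$, and let $\Delta$ be the discriminant of $y^2=x^3+g_4x+g_6$. Give $x,y,g_4,g_6$ the weights $2,3,4,6$. The Tate curve, with $dx/2y=dz/z$, defines the $q$-expansion map $M\to\ff[[q]]$. Under it $\Delta$ has valuation one, and $q=0$ gives a nodal cubic. A homogeneous polynomial that vanishes at this cubic is divisible by $\Delta$. Consequently,
\begin{equation}\label{qexp}
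\text{if $f\in M$ is homogeneous and $\Delta\nmid f$, then $\val(f\Delta^m)=m$ for all $m\in\zz$.}
\end{equation}
In particular, $q$-expansion is injective in each weight of $M[\Delta^{-1}]$.

\begin{proposition}\label{prop-three}
If $p\neq2,3$, then $d_3=0$.
\end{proposition}

\begin{proof}
Consider \eqref{cube} for the above curve over $A=M[\Delta^{-1}]$. Its spectral sequence is graded by weight, and the differentials preserve weight. The class $\xi$ has weight one. We may take each $\gamma_S$ homogeneous, because a homogeneous principal ideal has a homogeneous generator. Choose a spanning tree in the edges of the cube, and rescale the $\gamma_S$ so that the units in Lemma \ref{lem-first} equal $1$ along the tree. Let $H_S^\ff=\ff\otimes\Lambda^*(\Gamma_S^0)^*\cdot\gamma_S$. Then weight minus cohomological degree takes the same value on all the spaces $H_S^\ff$. In particular, the entries of $d_1$ in bases of these spaces have weight zero.

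Next specialize to the Tate curve. The function $z\theta'(z)/\theta(z)$ has simple poles on $q^\zz$, with residue one against $dz/z$, and it decreases by $1$ under $z\mapsto qz$. The exact sequence of $\cO\subset\cO(o)$ therefore shows that $\xi$ is the image of a generator of $H^1(\zz;\zz)$. So the action of $\Gamma_S^*$ on $H_S$ agrees, up to sign, with the action in Proposition \ref{prop-vertex}. That proposition gives
\[\vartheta_S^S\big(H^*(\cR(Y_S);\ff)\big)=\mu_SH_S^\ff\qquad\text{for some }\mu_S\in\Bbbk^\times.\]
The first differential of $C(D)$ is the odd Khovanov differential, which is defined over $\zz$ \cite[Theorem 4.9]{D}. Applying this along the tree, we see that all the $\mu_S$ agree up to $\ff^\times$. Thus, up to a single scalar, $\vartheta$ identifies the two $\ff$-structures on the first page.

It follows that the entries of $d_1$ over $A$ have constant $q$-expansions. Since they have weight zero, they lie in $\ff$. The second page over $A$ is therefore $H\otimes_\ff A$, where $H$ is dual to the reduced odd Khovanov homology over $\ff$. In a homogeneous basis of $H$, the entries of $d_2$ have weight one, so they vanish. The third page is again $H\otimes A$, and the entries of $d_3$ have weight two. Their $q$-expansions are the entries of $d_3$ for $C(D;\ff)^\vee$.

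Finally, the solutions counted in $C(D)$ have non-negative energy, so $C(D;\ff)^\vee$ is defined over $\ff[[q]]$. The second page over this ring is $H\otimes\ff[[q]]$. It embeds in the second page over $\Bbbk$, so it is also the third page. Hence the entries of $d_3$ lie in $\ff[[q]]$. By \eqref{qexp}, they come from elements of $M$ of weight two, and these are all zero.
\end{proof}

Propositions \ref{prop-even} and \ref{prop-three} prove the implication i)$\Rightarrow$iii) of Theorem \ref{thm-diff}.

\section{Knots with Long Differentials}\label{sec-ex}

In subsection \ref{sub-jets} we show, for a family of arborescent links, that the lengths of the differentials are the orders of torsion in a module over $\Bbbk[t]$. The next two subsections produce torsion of every order allowed by Theorem \ref{thm-diff}.

\subsection{Degeneration to a Cuspidal Cubic}\label{sub-jets}

Choose a Weierstrass equation for the Tate curve, and multiply its coefficient of weight $i$ by $t^i$. This gives a family of cubics $\cE_t$ over $\Bbbk[t]$, graded so that $t,x,y$ have weights $1,2,3$. The fibre at $t=1$ is $\cE$, and the fibre at $t=0$ has a cusp $*$. Let $\cA$ be the coordinate ring of $\cE_t\setminus o$. It is free over $\Bbbk[t]$, and $\cA/t$ is a domain.

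The smooth locus of the family is a group scheme, and it acts on $\cE_t$ \cite[II.2.7]{DR}. Write ${\rm add},{\rm pr}:\cE_t\times\cE_t^{\rm sm}\to\cE_t$ for the action and the first projection. For $a,c\geq1$, let $\mathcal J_{a,c}$ be the push-forward by ${\rm pr}$ of the restriction of ${\rm add}^*\cO(ao)$ to $\cE_t\times(c\cdot o)$. It is an iterated extension of $c$ copies of $\cO(ao)$. Define a complex in degrees $0$ and $1$ by
\[\cV_{a,c}=\big[H^0(\cE_t,\cO(ao))\otimes\cO\longrightarrow\mathcal J_{a,c}\big].\]
At a point $P\neq o$ the map sends $f$ to its jet $f(P+\zeta)\bmod\zeta^c$, where $\zeta$ is a parameter on the formal group.

Consider the planar graph with vertices $v_0,v,w_1,\dots,w_l$ and the following edges: $a_i$ positive edges from $v_0$ to $w_i$, $c_i$ negative edges from $v$ to $w_i$, and $b\geq0$ positive edges from $v_0$ to $v$. It is series-parallel, so it is the Tait graph of an arborescent link, which we call $K(a_1,c_1;\dots;a_l,c_l;b)$.

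\begin{lemma}\label{lem-torsion}
For this link and $r\geq2$, the differential $d_r$ is non-zero if and only if the $\Bbbk[t]$-module
\begin{equation}\label{module}
H^*\big(\cE_t,\ \cO(bo)\otimes\cV_{a_1,c_1}\otimes\dots\otimes\cV_{a_l,c_l}\big)
\end{equation}
has a direct summand isomorphic to $\Bbbk[t]/t^{r-1}$.
\end{lemma}

\begin{proof}
Call a weight-graded filtered complex on $\cE_t$ \emph{pure} if each ${\rm gr}^h$ is a finite iterated extension of objects $\cO[-j]$ and $\cO_o[-j]$ whose generators have weight $j-h$. A local equation of $o$ has weight $-1$. So the complexes $\cK_\pm$, defined on $\cE_t$ by the same formulas as before, are pure. For the same reason ${\rm Tor}_1(\cO_o,\cO_o)$ is generated in weight $-1$, and tensor products of pure complexes are pure. Since $H^1(\cE_t,\cO)$ is free on a generator of weight one, $\RG(\mathcal G)\otimes\cO$ is pure whenever $\mathcal G$ is.

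We now give $\cV_{a,c}$ a pure filtration. Put $\mathcal G=\cK_+^{\otimes a}$ and $\mathcal N=F^1(\cK_-^{\otimes c})$. The complex $\mathcal N$ is supported on $o$, and there is a filtered triangle $\mathcal N\to\cK_-^{\otimes c}\to\cO\to\mathcal N[1]$. Let $\cV$ be the fibre of the composite
\[\RG(\mathcal G)\otimes\cO\longrightarrow R{\rm pr}_*{\rm add}^*\mathcal G\longrightarrow R{\rm pr}_*({\rm add}^*\mathcal G\otimes{\rm pr}_2^*\mathcal N)[1].\]
Each copy of $\cO_o$ in ${\rm gr}\,\mathcal N$ contributes a correspondingly shifted copy of ${\rm gr}\,\mathcal G$ to ${\rm gr}\,\cV$. So $\cV$ is pure. If we forget the filtrations, then $\mathcal G=\cO(ao)$ and $\mathcal N[1]=\cO_{c\cdot o}$, so $\cV=\cV_{a,c}$. At $t=1$ the first arrow is an isomorphism, and
\[\cV|_{t=1}=R{\rm pr}_*\big({\rm add}^*\cK_+^{\otimes a}\otimes{\rm pr}_2^*\cK_-^{\otimes c}\big).\]
For $(a,c)=(a_i,c_i)$, this is the push-forward along the coordinate of $w_i$ of the factors in Theorem \ref{thm-tate} that involve $w_i$.

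Thus \eqref{module} is the cohomology of a pure complex, whose $\RG$ specializes at $t=1$ to $C(D;\ff)^\vee$. The module $H^j\RG({\rm gr}^h)$ is free on generators of weight $j-h$, since all connecting maps vanish for reasons of weight. By homological perturbation, the filtered complex has a model on the sum of these modules. In this model, the component of the differential that raises $h$ by $r$ is $t^{r-1}$ times a matrix over $\Bbbk$.

At $t=1$, a filtered change of basis splits the model into single generators and pairs joined by a differential. A pair whose filtration levels differ by $r$ accounts for a non-zero $d_r$. The change of basis lifts to $\Bbbk[t]$ if we multiply its component raising $h$ by $m$ by $t^m$. Each such pair then contributes $\Bbbk[t]/t^{r-1}$ to \eqref{module}, and each single generator contributes a free summand.
\end{proof}

We will need the jet map for $a=c=3$. Suppose that $6$ is invertible, and use a short Weierstrass equation $y^2=f(x)$. With a logarithmic parameter $\zeta$, and after the constant function is removed, its matrix over $\cA$ is
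\begin{equation}\label{wronski}
\begin{pmatrix}2y&f'(x)\\ f'(x)&6xy\end{pmatrix}.
\end{equation}
The determinant is the third division polynomial $\psi_3$. The determinant of the jet map is a universal integral polynomial, and it is unchanged by unitriangular changes of the bases $1,x,y$ and $1,\zeta,\zeta^2$. So it equals $\psi_3$ for every Weierstrass equation, in every characteristic.

\subsection{Characteristics Two and Three}

Here the differentials come from powers of the Hasse invariant.

\begin{proposition}\label{prop-small}
Let $p\in\{2,3\}$ and $l\geq1$. Take $(a_i,c_i)=(p+1,p)$ for $1\leq i\leq l$, and $b=lp(p+1)+1$. The resulting link is a knot, and its differential $d_{(p-1)l+1}$ is non-zero.
\end{proposition}

\begin{proof}
The Goeritz matrix has determinant $\pm(b-lp-lp^2)=\pm1$, so the link is a knot.

A line bundle of degree one on an integral cubic has no $H^1$. Hence the map in $\cV_{p+1,p}$ is surjective away from the cusp $*$. Let $\fa$ be the ideal of its maximal minors. The surface $\cE_t$ is Cohen--Macaulay, so the Hilbert--Burch theorem shows that $\cV_{p+1,p}^\vee$ is a resolution of $\fa\otimes\det\mathcal J_{p+1,p}=\fa\big(p(p+1)o\big)$. It follows that
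\[\mathcal W=\cO(-bo)\otimes(\cV_{p+1,p}^\vee)^{\otimes l}\]
has a map to $\fa^l(-o)$ whose fibre is supported at $*$ and lies in degrees at most $0$. Therefore $H^1(\mathcal W)=H^1(\fa^l(-o))$, and there is an exact sequence
\[0\to\cA/\fa^l\to H^1(\mathcal W)\to H^1(\cO(-o))\to0\]
in which the last term is free. By Serre duality, $H^*(\mathcal W)$ and \eqref{module} have the same torsion summands. So it suffices to find a summand $\Bbbk[t]/t^w$ in $\cA/\fa^l$, where $w=(p-1)l$.

The columns of the jet matrix come from functions of weights $0,2,\dots,p+1$. The minor $\psi$ that omits the last column has weight $p^2-1$, and the other minors have larger weight. Use the standard equation of the Tate curve, so that $\cE_t$ is $y^2+txy=x^3+a_4(q)t^4x+a_6(q)t^6$. If $p=2$, then $\psi=2y+tx=tx$. If $p=3$, then $\psi=\psi_3=t^2(x^3+b_8t^6)$ with $b_8\in\Bbbk$. In both cases $\psi^l=t^w\chi$ with $\chi\notin t\cA$.

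The element $t^{w-1}\chi$ of $\cA/\fa^l$ is killed by $t$. It is not divisible by $t^w$, because $\fa^l$ vanishes in weights below that of $\psi^l$. A finitely generated $\Bbbk[t]$-module containing such an element has a summand $\Bbbk[t]/t^w$.
\end{proof}

\begin{example}
For $p=2$ and $l=1$ the knot is the pretzel knot $P(-2,3,7)$, up to mirror image. After a translation of $y$, the curve is $y^2+txy=x^3+\Delta t^6$ and $\fa=(tx,\,x^2+ty)$. The complete intersection $\cA/\fa$ has length $12$. It is generated over $\Bbbk[t]$ by $x,xy,y,1$, which are killed by $t,t,t^2,t^8$ respectively. So $d_2$ has rank two, $d_3$ and $d_9$ have rank one, and the dimension drops from $9$ on the second page to $1$.
\end{example}

\subsection{The Remaining Characteristics}

Now let $p\neq2,3$. Here the differentials come from modular forms of level three.

\begin{proposition}\label{prop-large}
Let $w\geq4$ be even, and write $w=3k-6+i$ with $i\in\{0,1,2\}$. If $2m\geq k$, then $K(3,3;3m+1,3m;0)$ is a knot, and its differential $d_{w+1}$ is non-zero.
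\end{proposition}

Up to mirror image, this is the pretzel knot $P(3,-3,-3m,3m+1)$.

\begin{proof}
The Goeritz matrix has determinant $\pm9$, so the link is a knot. Note that $k\geq3$ and $i\equiv k\pmod2$. We use the equation $y^2=f(x)=x^3+g_4x+g_6$, where $M=\ff[g_4,g_6]$ maps to $\Bbbk[t]$ by sending a form of weight $j$ to $t^j$ times its $q$-expansion. We first show that \eqref{module} has a summand $\cB/y^k$, for a ring $\cB$ that is free of rank eight over $\Bbbk[t]$. We then find the required summand of $\cB/y^k$.

The complex $\cV_{3,3}$ is quasi-isomorphic to its cokernel, placed in degree one. This sheaf is supported on the zero section and on the locus $\psi_3=0$ in ${\rm Spec}\,\cA$. Since $\psi_3=3x^4+\cdots$, the second locus is finite over $\Bbbk[t]$, and hence closed in $\cE_t$. So the cokernel $\cB$ of \eqref{wronski} is a direct summand of the sheaf. Sending the two basis vectors to $-\lambda$ and $1$, we find
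\[\cB=\cA[\lambda]/(\lambda^2-3x,\ f'(x)-2y\lambda)=\ff[\lambda,y]\otimes_M\Bbbk[t],\]
where $\lambda$ has weight one and
\begin{equation}\label{level}
g_4=2\lambda y-\tfrac13\lambda^4,\qquad g_6=y^2-\tfrac23\lambda^3y+\tfrac2{27}\lambda^6 .
\end{equation}
The cohomology of $\cB\otimes\cV_{3m+1,3m}$ is therefore a summand of \eqref{module}.

Over $\cB$, the curve has the point $P=(x,y)$, with tangent of slope $\lambda$. Move $P$ to the origin and make this tangent horizontal. The curve becomes $Y^2+2\lambda XY+2yY=X^3$. For a point $Z=(X,Y)$ with formal parameter $\zeta=-X/Y$, the chord construction gives
\[X(P+Z)=-\frac{2y\,Y}{X^2}=2y\,\zeta\,(1+O(\zeta)),\qquad
Y(P+Z)=-\frac{(2y)^2Y}{X^3}=(2y)^2\zeta^3(1+O(\zeta)).\]
The series in parentheses have coefficients in $\cB$. The sections of $\cO((3m+1)o)$ have a basis consisting of $Y^m$ and the monomials $X^jY^n$ with $0\leq j\leq2$ and $0\leq n<m$. The jet map to $\cB[\zeta]/\zeta^{3m}$ kills $Y^m$, and it sends $X^jY^n$ to
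\[(2y)^{j+2n}\cdot\zeta^{j+3n}(1+O(\zeta)).\]
The second factors form a basis of $\cB[\zeta]/\zeta^{3m}$. So the cokernel is $\bigoplus_{j,n}\cB/y^{j+2n}$. Since $k\leq2m$, one of these summands is $\cB/y^k$.

The polynomials \eqref{level} have no common zero other than the origin. Hence $\ff[\lambda,y]$ is free over $M$, with a homogeneous basis whose weights are counted by
\[\frac{(1-T^4)(1-T^6)}{(1-T)(1-T^3)}.\]
Its even part has a basis of weights $0,2,4,6$, beginning with $1$. Its odd part has a basis of weights $1,3,3,5$, beginning with $\lambda$. Let $\pi:\ff[\lambda,y]\to M$ take the coefficient of the basis element of weight $6$. The pairing $(a,a')\mapsto\pi(aa')$ is perfect, because modulo $(g_4,g_6)$ it is the socle pairing of a graded complete intersection.

We claim that the form $\pi(\lambda^iy^k)$, which has weight $w$, is non-zero. Specialize to the nodal cubic $(g_4,g_6)=(-27,54)$. Eliminating $y$ from \eqref{level}, we find that the fibre of $\ff[\lambda,y]$ is
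\[\ff[\lambda]/(\lambda^2-9)^3\times\ff[\lambda]/(\lambda^2+27),\qquad y=\frac{(\lambda^2-9)(\lambda^2+9)}{6\lambda}.\]
Since $k\geq3$, the element $\lambda^iy^k$ vanishes in the first factor. In the second factor it is an even unit. So it is a non-zero scalar multiple of the idempotent $\varepsilon$ of that factor. By parity $\pi(\lambda\varepsilon)=0$, and then perfectness forces $\pi(\varepsilon)\neq0$. This proves the claim.

Multiplication by $y^k$ splits into two blocks according to parity. Consider the block from even to even if $i=0$, from odd to even if $i=1$, and from odd to odd if $i=2$. Its entry from the basis element of least weight to the one of greatest weight has weight $w$, and all its other entries have larger weight. For $i=0,1$ this entry is $\pi(\lambda^iy^k)$. For $i=2$, the form $\pi(\lambda^2y^k)$ is a constant multiple of it, since $\pi$ vanishes in weights below $6$. In each case the entry is non-zero. By \eqref{qexp}, its image in $\Bbbk[t]$ is a unit times $t^w$, and this divides all the other entries of the block. Hence $\cB/y^k$ has a summand $\Bbbk[t]/t^w$, and Lemma \ref{lem-torsion} applies.
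\end{proof}

Propositions \ref{prop-small} and \ref{prop-large} prove the implication iii)$\Rightarrow$ii). Since ii)$\Rightarrow$i) is trivial, the proof of Theorem \ref{thm-diff} is complete.

\end{document}
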